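\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dt}{{\det}_3}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\begin{document}
\title{Two-dimensional overlap chiral fermions have the right continuum limit when the gauge field is dynamical}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Aoki and Levien showed that Kaplan--Narayanan--Neuberger chiral fermions reproduce, graph by graph, the effective action of a prescribed abelian gauge field in two dimensions. We prove a non-perturbative statement in which the gauge field is integrated over. For every anomaly-free set of integer charges and every value of the coupling, the compact lattice theory on a torus of fixed size converges to the exact continuum solution, with no counterterms. Its expectation values differ from those of an explicit massive Gaussian model by $O(a^{1/8})$, where $a$ is the lattice spacing. This holds uniformly over bounded functions of the gauge field, and includes fermion correlation functions that conserve the number of each species. The limit is the same for a wide class of plaquette actions and for all local gauge-invariant fermion measures. The main new tool is an upper bound on the overlap that holds for every gauge field.
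\end{abstract}

\section{Introduction}

A lattice regularization of a chiral gauge theory has to do two things: exist at each lattice spacing, and give the intended quantum theory as the spacing goes to zero. An early test of the second requirement for the scheme of Kaplan \cite{Ka} and of Narayanan and Neuberger \cite{NN} (KNN) was made by Aoki and Levien \cite{AL}. Working in two dimensions, they showed that each fermion loop has the correct limit at fixed photon momenta. They then summed the limiting bubble graphs and obtained the boson mass, which is $5e/\sqrt\pi$ for the 3-4-5 model.

The first requirement is now well understood. Using the overlap Dirac operator \cite{Ne}, L\"uscher constructed a local gauge-invariant fermion measure for abelian theories, and for other groups to all orders of perturbation theory \cite{Lu1,Lu2}. Craig \cite{Cr} and Yuan \cite{Yu} have recently given non-perturbative constructions for non-abelian groups. On the second requirement, the perturbative tests were extended to four dimensions \cite{RS}, and constant fields in two dimensions were treated exactly \cite{FR}. The strongest results we know are those of Hsu \cite{Hs} and Liu \cite{Li}. They compare the full four-dimensional overlap determinant with the continuum one, for small fields and for bounded smooth families with a uniform Dirac gap respectively. In all these tests the gauge field is prescribed.

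Our aim here is to do the integral over the gauge field before the lattice spacing is sent to zero, for the models of reference \cite{AL}. To our knowledge this has not been done before for a chiral gauge theory with overlap fermions. Results for other regularizations are discussed in section \ref{compare}.

There are three ways in which the scheme could pass the earlier tests and still fail this one. First, typical gauge fields are rough. The potential is unbounded as $a\to0$, and photons with momenta near the cutoff change the effective action by an amount of order one. Second, the Dirac operator has no uniform gap, and the weight is complex, so that even the partition function might vanish. Third, the normalized overlap is a priori bounded only by $e^{C/a^2}$, so very improbable fields might dominate the integral.

The result is stated in section \ref{model}. In section \ref{bound} we deal with the third problem by returning to the extra dimension. The overlap is bounded by the partition function of a slab of thickness of order $\log(1/a)$, and the slab obeys a diamagnetic inequality of the kind known for Wilson fermions \cite{BFS,WC}. In sections \ref{phase}--\ref{higher} we compute the fermion weight for all fields outside a set whose probability is smaller than any power of $a$. There we use regularized Fredholm determinants, as in constructive field theory \cite{WC,Se} and in references \cite{Hs,Li}. Section \ref{integral} combines the two estimates, following Nelson's strategy of setting a cutoff-dependent bound against a small probability \cite{Nel}.

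\section{The model, the observables and the result}
\label{model}

We work on a square torus whose side is the unit of length. The coupling $e>0$ is arbitrary and fixed. The lattice has $N\times N$ sites, with $N$ even and $a=1/N$. Constants $C,c>0$, and those implicit in $O(\cdot)$, may depend on the model and on the fermion test functions, but never on $N$ or on the gauge field.

The link variables are $U_\mu(x)=e^{i\theta_\mu(x)}$. The plaquette angles are $F(x)\in(-\pi,\pi]$, and the integer $\sum_xF(x)/2\pi$ is the flux. The gauge action is
\be
S_G=\frac1{e^2a^2}\sum_x s(F(x)),\qquad s(F)\ge cF^2,\qquad s(F)=\tfrac12F^2+O(F^4)\ \text{ as }F\to0.
\label{SG}
\ee
The measurable function $s$ may take the value $+\infty$. Thus the Wilson action is allowed, and so are actions that restrict the field to be admissible, $|F|<\epsilon$.

We use the now customary form of the KNN scheme, in which the extra dimension is continuous and the mass on one side of the wall is infinite. Fermion fields are antiperiodic in both directions, with inner product $a^2\sum_x$. Let $\gamma_1,\gamma_2,\gamma_3$ be the Pauli matrices, $\Pi^\pm_\mu=\frac12(1\pm\gamma_\mu)$, and $(T_\mu\psi)(x)=U_\mu(x)\psi(x+a\hat\mu)$. Put
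\be
X=1-\sum_{\mu=1}^2\left(\Pi_\mu^-T_\mu+\Pi_\mu^+T_\mu^\dagger\right),\qquad H=\gamma_3X .
\ee
Then $H$ is Hermitian and traceless, $\|H\|\le3$, and it is known that \cite{HJL}
\be
H^2\ge 1-C\max_x|F(x)| .
\label{gap}
\ee
Let $P$ project on the positive spectrum of $H$, let $v$ be an orthonormal basis of its range, and let $|U\rangle$ be the Fock state with these modes filled. Let $\iota_\pm$ embed scalar fields as the upper or lower spinor component, and let $|+\rangle$ be the state with all upper components filled. The chiral determinant is the overlap $\langle+|U\rangle$.

To insert $r$ pairs of fermion fields, choose antiperiodic trigonometric polynomials $f_j,g_j$ and define
\be
w(U)=\Big(\frac{ia}2\Big)^r\frac{\langle\Xi|U\rangle}{\langle+|1\rangle},\qquad
|\Xi\rangle=\prod_{j=1}^r c^\dagger(\iota_-f_j)\,c(\iota_+g_j)\,|+\rangle ,
\ee
where $c^\dagger,c$ are creation and annihilation operators. This vanishes unless $P$ has rank $N^2$. When the overlap is non-zero, Wick's theorem gives
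\be
w(U)=\frac{\langle+|U\rangle}{\langle+|1\rangle}\det\langle f_j,S_Ng_k\rangle,\qquad
S_N=\frac{ia}2\,\iota_-^\dagger v\,(\iota_+^\dagger v)^{-1}.
\ee
The model contains finitely many species, with integer charges $q_i$ and chiralities $\chi_i=\pm1$, each with its own insertions. The anomaly condition and the total weight are
\be
\sum_{\chi_i=1}q_i^2=\sum_{\chi_i=-1}q_i^2=Q>0,\qquad
W=\prod_{\chi_i=1}w_i(U^{q_i})\prod_{\chi_i=-1}\overline{w_i(U^{q_i})}.
\label{anom}
\ee
We write $W_0$ for the weight without insertions.

Every gauge orbit of zero flux has a unique representative $\theta=aA$ in Landau gauge,
\be
A_1=h_1+\partial_2^*\phi,\qquad A_2=h_2-\partial_1^*\phi,\qquad F=-a^2\Delta\phi ,
\label{landau}
\ee
with $h\in[-\pi,\pi)^2$ and $\sum_x\phi=0$. Here $\partial^*_\mu$ is the backward difference quotient and $\Delta$ is the lattice Laplacian. We evaluate $W$ on this representative, so our fermion fields are the gauge-invariant ones dressed to Landau gauge. On the other orbits any measurable choice will do.

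Fourier coefficients are defined by $A(x)=\sum_k\tilde A(k)e^{ikx}$, with $k\in2\pi\mathbb Z^2$ in the Brillouin zone. Fermion momenta $p$ lie in $2\pi(\mathbb Z+\frac12)^2$. We put $\kappa_\mu=(e^{iak_\mu}-1)/ia$, so that $|\kappa|$ is comparable to $|k|$ and $|\tilde A|^2=|\kappa|^2|\tilde\phi|^2$ for $k\ne0$. We also need the trigonometric polynomial
\[
\phi_\Lambda(x)=\sum_{|k|\le2\Lambda}\tilde\phi(k)e^{ikx},\qquad \Lambda=N^{6/7}.
\]

It remains to fix the phase of the product state $|\Psi\rangle$ of all the species. We allow either of two choices.
\begin{enumerate}
\item[(a)] The Wigner--Brillouin phase $\langle1|U^{q_i}\rangle\ge0$, imposed on the Landau representative. This is the phase selected by perturbation theory \cite{AL}.
\item[(b)] Any local gauge-invariant measure in the sense of L\"uscher \cite{Lu1,Lu2}. We use only the following properties. On admissible fields of zero flux, $|\Psi\rangle$ is smooth and gauge covariant. Its current, defined by $i\langle\Psi|\delta\Psi\rangle=\sum_lj_l\,\delta\theta_l$ with $l$ running over links, is gauge invariant, is translation covariant, vanishes at $U=1$, and obeys
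\be
\sum_{l'}(1+|l-l'|)\Big|\frac{\partial j_l}{\partial\theta_{l'}}\Big|
+\sum_{l',l''}\Big|\frac{\partial^2j_l}{\partial\theta_{l'}\partial\theta_{l''}}\Big|\le C ,
\label{local}
\ee
with distances in lattice units. Such a measure is constructed in the appendix.
\end{enumerate}
Wherever these rules leave the phase undefined, it may be chosen in any measurable way.

We now describe the limit, which is the known solution of the continuum model on a torus \cite{SW}. For a two-vector write $\check p=p_1-ip_2$. Let $D=-i\partial_1-\partial_2$ be the continuum Weyl operator, whose symbol is $\check p$. Define
\be
\sigma(z)=\prod_p\Big(1+\frac z{\check p}\Big)\exp\Big(-\frac z{\check p}+\frac{z^2}{2\check p^2}\Big),
\ee
\be
\cG(\phi,h)=\prod_i\left[e^{-q_i^2|h|^2/8\pi}\,\sigma(q_i\check h)\,
\det\big\langle f_j,\,e^{q_i\phi}(D+q_i\check h)^{-1}e^{-q_i\phi}g_k\big\rangle\right],
\ee
where the factors with $\chi_i=-1$ are to be complex conjugated. Without insertions this is a function $\cG_0(h)$ of $h$ alone. Let $\E_M$ be the expectation in which $h$ is uniform and $\phi$ is an independent real Gaussian lattice field with
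\be
\E_M|\tilde\phi(k)|^2=\frac{e^2}{|\kappa|^2(|\kappa|^2+M^2)},\qquad M^2=\frac{Qe^2}\pi .
\label{mass}
\ee

\medskip\noindent{\bf Theorem.} {\em Assume (\ref{SG}) and (\ref{anom}), and take either phase choice. Then $\E_M\cG_0>0$. For all large even $N$ the lattice partition function is non-zero, and for every measurable gauge-invariant function $\mathcal O(U)$ with $|\mathcal O|\le1$,}
\be
\left|\frac{\int dU\,e^{-S_G}\,\mathcal O\,W}{\int dU\,e^{-S_G}\,W_0}
-\frac{\E_M\big[\mathcal O(e^{iaA})\,\cG(\phi_\Lambda,h)\big]}{\E_M\,\cG_0(h)}\right|\le C\,a^{1/8}.
\label{main}
\ee
{\em The constant $C$ does not depend on $\mathcal O$.}
\medskip

The second term in (\ref{main}) is an explicit integral, whose limit is taken in section \ref{compare}.

For later use we record the free theory. With $s_\mu=\sin ap_\mu$ and $b=1-\cos ap_1-\cos ap_2$, the matrix $H(p)$ has eigenvalues $\pm\omega$, where $\omega^2=1+2(1-\cos ap_1)(1-\cos ap_2)\ge1$. Its positive eigenvector and the upper component of that vector are
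\be
u(p)=\frac{(i\check s,\ \omega-b)^T}{\sqrt{2\omega(\omega-b)}},\qquad
m(p)=\iota_+^\dagger u(p)=\frac{ia}2\,\check p\,\big(1+O(a|p|)\big).
\label{free}
\ee
Since $|m|^2=(\omega+b)/2\omega$ vanishes only at $p=0$, we have $|m(p)|\ge ca|p|$ throughout the zone.

\section{Bounding the overlap in an arbitrary gauge field}
\label{bound}

Here we prove that for every gauge field, admissible or not, and for any phase,
\be
|W(U)|\le N^C\exp\Big(C\log N\sum_xF(x)^2\Big).
\label{stab}
\ee
The coefficient of $\sum F^2$ in the gauge action is of order $N^2$, so this will be enough to control the large fields.

Let $\Gamma(\cdot)$ denote the multiplicative action of a one-particle operator on Fock space, so that $\tr\Gamma(Y)=\det(1+Y)$. A slab of thickness $\tau$ has the partition function
\[
Z(U)=\tr\,\Gamma(e^{\tau H})\Gamma(e^{\tau\gamma_3})=\det(1+e^{\tau H}e^{\tau\gamma_3}).
\]
Both factors under the trace are positive operators. The first has the eigenvector $|U\rangle$ with eigenvalue $e^{\tau\cE(U)}$, where $\cE=\frac12\tr|H|$. The second has the eigenvector $|\Xi\rangle$, of bounded norm, with eigenvalue $e^{\tau(N^2-2r)}$. Keeping one term in the double eigenvector expansion gives
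\be
|\langle\Xi|U\rangle|^2\le C\,e^{-\tau(\cE(U)+N^2-2r)}Z(U).
\label{slab}
\ee
We need an upper bound on $Z$ and a lower bound on $\cE$.

\subsection{The diamagnetic inequality for the slab}

We claim that
\be
Z(U)\le Z(1).
\label{dia}
\ee
The argument is the one used for Wilson fermions \cite{BFS,WC,Se}, applied in three dimensions. Consider an operator on antiperiodic sequences of length $n$,
\be
(\cD\psi)_t=B_t\psi_t-\Pi^-V_t\psi_{t+1}-\Pi^+V_{t-1}^\dagger\psi_{t-1},
\label{chain}
\ee
where $\Pi^\pm=\frac12(1\pm\gamma)$ for one Pauli matrix $\gamma$, the $V_t$ are unitary and commute with $\gamma$, and $\gamma B_t^\dagger\gamma=B_t$. In the eigenbasis of $\gamma$ write
\[
B=\begin{pmatrix}\alpha&\beta\\-\beta^\dagger&\delta\end{pmatrix},\qquad
\cT(B)=\begin{pmatrix}\alpha^{-1}&-\alpha^{-1}\beta\\-\beta^\dagger\alpha^{-1}&\delta+\beta^\dagger\alpha^{-1}\beta\end{pmatrix}.
\]
The blocks $\alpha,\delta$ are Hermitian, and hence so is $\cT$. After the unitary change of variables $\xi_t=(V_{t-1}^\dagger\psi^+_{t-1},\psi_t^-)$ we have
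\[
(\cD\psi)_t=\begin{pmatrix}\alpha_t&0\\-\beta_t^\dagger&-1\end{pmatrix}\big(V_t\xi_{t+1}-\cT_t\xi_t\big),
\]
and therefore
\be
|\det\cD|=\prod_t|\det\alpha_t|\;\big|\det(1+V_n^\dagger\cT_n\cdots V_1^\dagger\cT_1)\big|.
\label{transfer}
\ee
Write the last determinant as a Fock space trace. For even $n$, H\"older's inequality bounds it by $\prod_t\det(1+\cT_t^n)^{1/n}$. Hence
\be
|\det\cD|\le\prod_t|\det\cD_t|^{1/n},
\label{holder}
\ee
where $\cD_t$ has every block equal to $B_t$ and every $V$ equal to $1$. By continuity this also holds when some $\alpha_t$ is singular.

Now take (\ref{chain}) along the extra dimension, with $\gamma=\gamma_3$ and $V=1$. Use $n$ slices with $B=1+\varepsilon X$ and one further slice with $B=e^\tau+\varepsilon X$, where $\varepsilon=\tau/n$. Call this three-dimensional operator $\cD(U)$. We have $\cT(1+\varepsilon X)=1-\varepsilon H+O(\varepsilon^2)$ and $\cT(e^\tau)=e^{-\tau\gamma_3}$. The upper diagonal block of $X$ has trace $N^2$. So (\ref{transfer}) gives
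\[
\lim_{n\to\infty}|\det\cD(U)|=e^{2\tau N^2}\det(1+e^{-\tau H}e^{-\tau\gamma_3})=e^{2\tau N^2}Z(U),
\]
where the last step uses $\tr H=\tr\gamma_3=0$.

The operator $\cD(U)/\varepsilon$ also has the form (\ref{chain}) along either physical direction $\mu$, with $\gamma=\gamma_\mu$ and $V=U_\mu$. The condition on $B$ holds because conjugation by $\gamma_\mu$ exchanges $\Pi_\nu^+$ and $\Pi_\nu^-$ for $\nu\ne\mu$. Inequality (\ref{holder}) in direction 1 bounds $|\det\cD(U)|$ by a geometric mean of determinants for fields with $U_1=1$. For each of those, (\ref{holder}) in direction 2 gives the free determinant. Letting $n\to\infty$ proves (\ref{dia}).

\subsection{The bulk energy and the index}

For any smooth function $f$ there is a number $c_f$, independent of $N$ and zero if $f$ is even, such that for all gauge fields
\be
\tr f(H(U))-\tr f(H(1))=c_f\sum_xF(x)+O\Big(a+\sum_xF(x)^2\Big).
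\label{trf}
\ee
To see this, expand $f$ in Chebyshev polynomials $C_n(H/3)$. The coefficients decay faster than any power of $n$, so the terms with $n\ge N/4$ contribute $O(a)$.

For $n<N/4$, the spin trace $t_n(x)$ of the diagonal block of $C_n(H/3)$ at $x$ is a sum over loops of at most $n$ links in a box of radius $n$. Choose the axial gauge in this box. Each $\theta_l$ is then a signed sum of at most $2n$ plaquette angles, so $\|\theta\|_\infty^2\le2n\sum_{\rm box}F^2$. As a function of $\lambda$, $t_n(x;\lambda\theta)$ is bounded by 2 on the real axis and has exponential type at most $n\|\theta\|_\infty$. By Bernstein's inequality its first two derivatives are at most $2n\|\theta\|_\infty$ and $2n^2\|\theta\|_\infty^2$.

The first derivative at $\lambda=0$ has the form $\sum_yb_n(y-x)F(y)$, where $b_n$ does not depend on $N$ and $\sum|b_n|\le4n^2$. Taylor's formula, summed over $x$, thus gives $(\sum b_n)\sum F+O(n^5\sum F^2)$. Summing over $n$ gives (\ref{trf}). Finally, $H(\bar U)=-\gamma_1\overline{H(U)}\gamma_1$, so $b_n=0$ for even $n$.

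Take first an even $f\le|x|$ which equals $|x|$ for $|x|\ge1$, and hence on the free spectrum. Then
\be
\cE(U)\ge\cE(1)-C\Big(a+\sum_xF(x)^2\Big).
\label{energy}
\ee

Take next an odd $f$ which equals $\operatorname{sign}x$ for $|x|\ge\frac12$. Then $c_f/2$ is the coefficient of $F$ in the axial anomaly of the overlap operator, which is known to have modulus $1/2\pi$ \cite{FNS}. Suppose that $\max|F|\le Ca\log N$ and that the flux $n$ is not zero, so that $|n|\le CN\log N$. Deform $F$ linearly to the constant $2\pi n/N^2$. By (\ref{gap}) the rank of $P$ does not change, and at the end point (\ref{trf}) gives
\[
\operatorname{rank}P-N^2=\tfrac12\tr f(H)=\pm n+O(a+a^2n^2)\ne0
\]
for large $N$. This is the familiar lattice index theorem. Applied to any charged species, it shows that $W=0$ on these fields.

\subsection{The thickness of the slab}

In the free theory $Z$ factorizes over momenta:
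\begin{align*}
Z(1)&=\prod_p\Big[2+2|m|^2\cosh\tau(\omega+1)+2(1-|m|^2)\cosh\tau(\omega-1)\Big]\\
&\le e^{\tau(\cE(1)+N^2)}\prod_p\big(|m|^2+5e^{-2\tau}\big).
\end{align*}
Choose $\tau=2\log N$. There are $N^2$ momenta and $|m|^2\ge ca^2$, so the last product is at most $C\prod|m|^2=C|\langle+|1\rangle|^2$. Inserting this, (\ref{dia}) and (\ref{energy}) in (\ref{slab}), we get
\[
|\langle\Xi|U\rangle|^2\le CN^{4r}|\langle+|1\rangle|^2\exp\Big(C\log N\sum_xF(x)^2\Big).
\]
The product over species is (\ref{stab}).

\section{Small link angles and the phase ambiguity}
\label{phase}

In this section $\|\theta\|_\infty=a\|A\|_\infty$ is below a small fixed constant, while $A$ itself may be large. We split the weight into a quadratic part and a regularized determinant, and then show that the two phase choices differ only by small terms. No bound on the derivatives of $A$ is used.

The operator $H(t\theta)$ is entire in $t$, and $H(0)$ has a gap. The contour integral for the projector and Cauchy's estimate therefore give $P=\sum_nP_n$, with $P_n$ of degree $n$ in $\theta$ and $\|P_n\|\le(C\|\theta\|_\infty)^n$. Regard $u$ as the isometry from scalar fields onto the range of $P_0$. Then $u^\dagger P_1u=0$, and the Wigner--Brillouin basis is $v=PuG^{-1/2}$ with $G=u^\dagger Pu$. Define
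\be
R=|p|^{-1/2},\quad J_N=\frac{ia|p|}{2m(p)},\quad Y=\frac2{ia}\,\iota_+^\dagger(P-P_0)u,\quad K_N=J_NRYR .
\ee
The multiplier $J_N$ is bounded, and the part of $Y$ of degree $n$ obeys $\|Y_n\|\le C^na^{n-1}\|A\|_\infty^n$. Since $\iota_+^\dagger Pu=m+\frac{ia}2Y$,
\be
\frac{\langle+|U\rangle}{\langle+|1\rangle}=\frac{\det(1+K_N)}{(\det G)^{1/2}},\qquad
S_N=\iota_-^\dagger Pu\,R\,(1+K_N)^{-1}J_NR .
\label{SN}
\ee

Write $\det(1+K)=\dt(1+K)\exp(\tr K-\frac12\tr K^2)$, and let $K^{(n)}$ be the part of $K_N$ of degree $n$. The trace of $K^{(1)}$ vanishes, because $H(-p)=\gamma_3H(p)\gamma_3$ makes its diagonal elements odd in $p$. The terms of degree three or more in $\tr K_N$, $\tr K_N^2$ and $\log\det G$ are bounded by $C\|A\|_\infty^3$ times
\[
a^2\sum_p|p|^{-1},\qquad a\sum_p|p|^{-2},\qquad a^3N^2
\]
respectively. So with the Wigner--Brillouin phase
\be
w=\dt(1+K_N)\det\langle f_j,S_Ng_k\rangle\,\exp\Big(S_2(A)+O\big(a\|A\|_\infty^3\log N\big)\Big),
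\label{split}
\ee
\be
S_2=-\tfrac12\tr (K^{(1)})^2+\tr K^{(2)}-\tfrac12\tr P_0P_2 .
\label{S2}
\ee

Now let a local measure be given. It multiplies $W$ by a phase $e^{i\Theta}$, and we claim that
\be
\Theta=\Theta_0+\sum_k\tilde A(k)^\dagger\Theta_2(k)\tilde A(k)+O(a\|A\|_\infty^3),\qquad
\|\Theta_2(k)\|\le Ca(1+|k|).
\label{Theta}
\ee
The derivative of $\Theta$ along the ray $t\theta$ is the difference between the values of $i\langle\Psi|\partial_t\Psi\rangle$ for the two choices. For a Wigner--Brillouin basis,
\[
\operatorname{Im}\tr v^\dagger\partial_tv=\operatorname{Im}\tr\big(G^{-1}u^\dagger P\,\partial_tP\,u\big).
\]
The operator on the right is $t\,u^\dagger(2P_2+P_1^2)u+O(\|\theta\|_\infty^3)$, and its first term is Hermitian. So this contribution is $O(N^2\|\theta\|_\infty^3)=O(a\|A\|_\infty^3)$.

For the local measure, (\ref{local}) and $j(0)=0$ show that $\int_0^1\theta\cdot j(t\theta)\,dt$ equals $\frac12\theta\cdot j'(0)\theta$ up to the same error. By (\ref{local}) the Fourier transform $\hat\jmath(k)$ of $j'(0)$ obeys $\|\hat\jmath(k)-\hat\jmath(0)\|\le Ca|k|$. Gauge invariance gives $\hat\jmath(k)\kappa=0$. Taking $k=(2\pi,0)$ and $(0,2\pi)$, we find $\hat\jmath(0)=O(a)$. This proves (\ref{Theta}). For choice (a) we simply put $\Theta=0$.

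\section{The vacuum polarization at all momenta}
\label{vacpol}

By the anomaly condition, the terms $q_i^2S_2$ and their conjugates add up to exactly $2Q\operatorname{Re}S_2$. We show that in Landau gauge
\be
2\operatorname{Re}S_2=-\frac{|h|^2}{4\pi}+O(a^{1/2})-\sum_{k\ne0}\Big(\frac1{2\pi}+\varepsilon(k)\Big)|\tilde A(k)|^2,
\qquad|\varepsilon(k)|\le C(a|k|)^{1/2},
\label{quad}
\ee
where $\varepsilon(k)$ does not depend on the field. The limit at fixed $k$ is that of reference \cite{AL}, and we use the same division of the loop momenta into two regions \cite{KS}. What we need in addition is a bound over the whole Brillouin zone.

The contour integral shows that the momentum space vertices in $P_1$ and $P_2$ are smooth periodic functions of $a$ times the momenta. In the last two terms of (\ref{S2}), the coefficient of $\tilde A_\mu(-k)\tilde A_\nu(k)$ is therefore a sum over $p$ of smooth functions of $ak$, with weights $O(a/|p|)$. Since $a\sum_p|p|^{-1}\le C$, it equals a bounded constant plus $O(a|k|)$.

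The remaining term is
\[
\tr (K^{(1)})^2=\sum_k\tilde A_\mu(-k)\tilde A_\nu(k)L_{\mu\nu}(k),\qquad
L_{\mu\nu}(k)=\sum_pt_\mu(p,p+k)\,t_\nu(p+k,p),
\]
where $t_\mu(p',p)\tilde A_\mu(p'-p)$ is the matrix element of $\iota_+^\dagger P_1u/m$. The vector $u/m=P_0\iota_+/|m|^2$ is smooth away from $p=0$. Hence $t_\mu=O(1/|p|)$, and its first derivatives are $O(1/|p|^2)$. A constant potential shifts the momentum, so the vertex of $\iota_+^\dagger P_1u$ at zero momenta is $\partial_\mu m(0)$. By (\ref{free}),
\be
t_\mu(p',p)=\frac{n_\mu}{\check p}+O\Big(a\,\frac{|p|+|p'|}{|p|}\Big),\qquad n=(1,-i).
\label{vertex}
\ee

The corresponding continuum sum, taken over growing squares, is
\be
L^c(k)=\sum_p\frac1{\check p\,(\check p+\check k)}=-\frac1{4\pi}\,\frac{k_1+ik_2}{\check k}\quad(k\ne0),\qquad L^c(0)=0 .
\ee
The value at $k=0$ follows from rotation by $90^\circ$. For $k\ne0$ the summand is $\check k^{-1}[\check p^{-1}-(\check p+\check k)^{-1}]$, so only strips along the edges of the square survive. Their Riemann sums converge to the stated value, because $\int_{-1}^1dy/(1-iy)=\pi/2$.

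Suppose $0<a|k|\le1/16$, and divide the sums at the square of half-side $\lambda=(|k|/a)^{1/2}\ge4|k|$. Inside it, (\ref{vertex}) shows that the lattice and continuum summands differ by $O(a/|p|+a/|p+k|)$, which sums to $O(a\lambda)$. Outside it, each summand differs from its value at $k=0$ by $O(|k|/|p|^3)$, which sums to $O(|k|/\lambda)$. Hence
\be
L_{\mu\nu}(k)=n_\mu n_\nu L^c(k)+L_{\mu\nu}(0)+O\big((a|k|)^{1/2}\big).
\label{L}
\ee
By (\ref{vertex}) and the rotation, $L_{\mu\nu}(0)$ is bounded. If $a|k|>1/16$, one of the two loop momenta is of order $N$, so $L_{\mu\nu}(k)$ is bounded and (\ref{L}) still holds.

Let $\tilde A_L$ and $\tilde A_T$ be the components of $\tilde A$ along $k$ and along $(k_2,-k_1)$. Then $n\cdot\tilde A=\check k(\tilde A_L+i\tilde A_T)/|k|$. Collecting terms, we have in any gauge
\[
2\operatorname{Re}S_2=\frac1{4\pi}\sum_{k\ne0}\big(|\tilde A_L|^2-|\tilde A_T|^2\big)
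+\sum_k\tilde A^\dagger\Big(c_N+O\big((a|k|)^{1/2}\big)\Big)\tilde A ,
\]
where $c_N$ is a bounded real symmetric matrix independent of $k$. The modulus of the overlap is gauge invariant, so this form vanishes on pure gauge fields. Applying this at $k=(2\pi,0)$, $(0,2\pi)$ and $(2\pi,2\pi)$ gives $c_N=-1/4\pi+O(a^{1/2})$. In Landau gauge $|\tilde A_L|\le Ca|k||\tilde A|$, and (\ref{quad}) follows.

\section{Summing the graphs with three or more photons}
\label{higher}

These graphs make up the factor $\dt$ in (\ref{split}). Suppose that $h$ is bounded and
\be
\|A\|_\infty,\ \|\nabla\phi_\Lambda\|_\infty\le C\log^2N,\qquad\|\phi_\Lambda\|_\infty\le C(\log N)^{3/4}.
\label{good}
\ee
The perturbation series need not converge on these fields, and the Weyl operator may have a zero mode. Nevertheless we show that
\begin{multline}
\dt(1+K_N)\det\langle f_j,S_Ng_k\rangle\\
=\sigma(\check h)\det\big\langle f_j,e^{\phi_\Lambda}(D+\check h)^{-1}e^{-\phi_\Lambda}g_k\big\rangle+O\big(a^{1/7}N^{o(1)}\big).
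\label{det3}
\end{multline}
Charge $q$ is covered by replacing $A$ with $qA$.

We write $\|\cdot\|_n$ for the Schatten norms. We use the standard facts \cite{Si} that $\dt(1+K)$ is entire on the operators with $\|K\|_3<\infty$, and that
\be
\delta\log\dt(1+K)=\tr\big[K^2(1+K)^{-1}\delta K\big].
\label{ddet}
\ee

\subsection{The continuum determinant}

For complex $z$ let $y$ be multiplication by the function $z-(D\phi_\Lambda)$, and put $J=|p|/\check p$ and $K(z)=JRyR$. Since $\|R\|_6<\infty$, we have $\|K(z)\|_3\le C\|y\|_\infty$. From $D+y=e^{\phi_\Lambda}(D+z)e^{-\phi_\Lambda}$ we get
\begin{gather}
R(1+K)^{-1}JR=(D+y)^{-1}=e^{\phi_\Lambda}(D+z)^{-1}e^{-\phi_\Lambda},\label{inv1}\\
(1+K)^{-1}=1-K+JRy\,(D+y)^{-1}yR .\label{inv2}
\end{gather}

Moreover $\dt(1+K(z))=\sigma(z)$. This is the classical vanishing of the higher loops used in reference \cite{AL}, and on the torus it can be checked as follows. Replace $\phi_\Lambda$ by $t\phi_\Lambda$. For small $z$ and $t$, $\log\dt$ is a convergent sum of multiples of $\tr(D^{-1}y)^n$ with $n\ge3$. Since $D^{-1}(D\phi_\Lambda)D^{-1}=[\phi_\Lambda,D^{-1}]$,
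\[
\partial_t\tr(D^{-1}y)^n=-n\tr\big[\phi_\Lambda(D^{-1}y)^{n-2},\,D^{-1}y\big].
\]
The two operators in the commutator are band matrices in momentum space. When the diagonal is summed over $|p|\le\lambda$, everything cancels except $O(\lambda)$ boundary terms of size $O(\lambda^{1-n})$. The trace therefore vanishes. By analyticity the determinant is independent of $t$ for all $z$, and at $t=0$ it is $\sigma(z)$.

\subsection{The lattice operator}

We claim that $\delta K=K_N-K(\check h)$ obeys
\be
\|\delta K\|_3\le a^{1/7}N^{o(1)},
\label{dK}
\ee
where $K_N$ is extended by zero outside the Brillouin zone. The terms of degree two or more in $Y$ contribute $O(a\|A\|_\infty^2)$. The restriction of $R$ to $|p|>\Lambda$ has 6-norm $O(\Lambda^{-1/6})$. By H\"older's inequality, the parts of the two operators in which either momentum exceeds $\Lambda$ contribute $O(\Lambda^{-1/6}\log^2N)$.

If both momenta are at most $\Lambda$, their difference $k$ is among the modes kept in $\phi_\Lambda$. By (\ref{landau}), $\tilde y(k)=n\cdot\tilde A(k)+O(a\Lambda|\tilde A(k)|)$. The matrix element of $Y_1$ has the same form, as in (\ref{vertex}), and $J_N=J+O(a\Lambda)$. The Hilbert--Schmidt norm of this part of $\delta K$ is thus at most
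\[
Ca\Lambda\Big(\sum_k|\tilde A(k)|^2\sum_{|p|,|p+k|\le\Lambda}\frac1{|p||p+k|}\Big)^{1/2}\le Ca\Lambda\,\|A\|_\infty(\log N)^{1/2}.
\]
Since $a\Lambda=\Lambda^{-1/6}=a^{1/7}$, we obtain (\ref{dK}).

\subsection{Zero modes}

By (\ref{SN}) and (\ref{inv1}), both sides of (\ref{det3}) have the form
\[
\mathcal F(K;f',g')=\dt(1+K)\det\langle f'_j,(1+K)^{-1}g'_k\rangle .
\]
In the continuum $f'=Rf$ and $g'=JRg$. On the lattice $f'_N=Ru^\dagger P\iota_-f$ and $g'_N=J_NRg$, and these differ from the continuum vectors by $O(a\log^2N)$. The function $\mathcal F$ is entire in $K$, since it is the coefficient of $t_1\cdots t_r$ in
\[
\dt(1+K+T)\exp\big(\tr T-\tr KT-\tfrac12\tr T^2\big),\qquad T=\sum_jt_j|g'_j\rangle\langle f'_j| .
\]

Hold $\delta K$ and the vectors fixed, and consider the entire function
\[
z\mapsto\mathcal F(K(z)+\delta K;f'_N,g'_N)-\mathcal F(K(z);f',g').
\]
Fix a circle which encloses all the allowed values of $\check h$ and avoids the zeros of $\sigma$. On it, (\ref{good}), (\ref{inv1}) and (\ref{inv2}) give $\|(1+K(z))^{-1}\|\le N^{o(1)}$. By (\ref{dK}) the same bound holds for $K(z)+t\,\delta K$ with $0\le t\le1$. Equation (\ref{ddet}) and the resolvent identity then show that our function is $O(a^{1/7}N^{o(1)})$ on the circle. By the maximum principle the same is true at $z=\check h$, which is (\ref{det3}).

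The same circle shows that $\cG$ is continuous in $h$ and in the supremum norm of $\phi$, with
\be
|\cG(\phi,h)|\le Ce^{C\|\phi\|_\infty}.
\label{Gbound}
\ee

\section{Integration over the gauge field}
\label{integral}

We can now prove the theorem. Put $\zeta(x)=F(x)/ea$ and $\mathcal V(\zeta)=s(ea\zeta)/(ea)^2$. Under the Haar measure the plaquette angles at all sites but one, $x_0$, are independent and uniform, and they determine the angle at $x_0$. The remaining gauge-invariant data are uniform on the torus of flat fields, which at zero flux is parametrized by $h$. Up to a factor that cancels in (\ref{main}), the numerator is
\be
\mathcal N=N\int\prod_{x\ne x_0}\frac{d\zeta(x)}{\sqrt{2\pi}}\int\frac{d^2h}{(2\pi)^2}\ \prod_xe^{-\mathcal V(\zeta(x))}\ \mathcal O\,W .
\label{num}
\ee
If we impose $\sum\zeta=0$, let the $\zeta(x)$ range over the real line and replace $\mathcal V$ by $\zeta^2/2$, the measure in (\ref{num}) becomes a Gaussian probability measure $\nu$. It is the measure (\ref{mass}) with $M=0$. Its density relative to independent standard normal variables $\zeta(x)$, $x\ne x_0$, is at most $N$.

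\subsection{The ``good'' region}

Two lattice artifacts are of order one, and we must show that they hardly fluctuate. The first is
\[
\Delta_1=\sum_x\big(\mathcal V(\zeta(x))-\tfrac12\zeta(x)^2\big)\,1_{|\zeta(x)|\le\log N}.
\]
Each term is $O(a^2\zeta^4)$, and hence $O(a^2\log^4N)$. By the density bound and Hoeffding's inequality there is a bounded constant $d_1(N)$ such that $|\Delta_1-d_1|\le a^{1/4}$, outside a set of $\nu$-measure at most $Ce^{-cN}$.

The second, $\Delta_2$, is the contribution to $\log W$ of the terms with $k\ne0$ that contain $\varepsilon(k)$ in (\ref{quad}) or $\Theta_2(k)$ in (\ref{Theta}). It has the form $\sum_kc_k|\xi_k|^2$. Here the $\xi_k=|\kappa|^2\tilde\phi(k)/e$ are standard Gaussians under $\nu$, independent apart from $\xi_{-k}=\bar\xi_k$, and $|c_k|\le Ca^{1/2}|k|^{-3/2}$. Thus $\sum|c_k|\le C$ and $\sum|c_k|^2\le Ca$. The mean $d_2(N)$ is bounded. Bernstein's inequality for sums of squared Gaussians gives $|\Delta_2-d_2|\le a^{1/4}$, outside a set of measure at most $C\exp(-cN^{1/4})$.

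Call a field of zero flux good if it obeys these two bounds, the bounds (\ref{good}), and $\max|\zeta|\le\log N$. At each site $A-h$ and $\nabla\phi_\Lambda$ are Gaussian with variance $O(\log N)$, while $\phi_\Lambda$ and $\zeta$ have bounded variance. Since $a\Lambda\to0$, the suprema of $\phi_\Lambda$ and its derivatives over the torus are at most twice their maxima over the sites. A union bound gives
\be
\nu(\text{not good})\le C\exp\big(-c(\log N)^{3/2}\big),
\label{rare}
\ee
which is smaller than any power of $a$.

On good fields, equations (\ref{split}), (\ref{Theta}), (\ref{quad}), (\ref{det3}) and (\ref{Gbound}) combine to give
\[
W\prod_xe^{-\mathcal V(\zeta)+\zeta^2/2}
=e^{i\Theta_0-d_1+d_2}\exp\Big(-\frac Q{2\pi}\sum_{k\ne0}|\tilde A(k)|^2\Big)\Big[\cG(\phi_\Lambda,h)+O(a^{1/8})\Big].
\]
The Gaussian factor turns $\nu$ into a constant $Z_M$ times the measure (\ref{mass}). By Jensen's inequality $Z_M\ge N^{-C}$, so the fields that are not good are also rarer than any power of $a$ under $\E_M$. By (\ref{Gbound}) and a sum over sites, $\E_M|\cG|^2\le CN^2$. The Cauchy--Schwarz inequality then lets us drop the restriction to good fields under $\E_M$, and
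\be
\mathcal N_{\rm good}=e^{i\Theta_0-d_1+d_2}Z_M\Big(\E_M[\mathcal O\,\cG]+O(a^{1/8})\Big).
\label{Ngood}
\ee
The prefactor has modulus at least $N^{-C}$, and does not depend on $\mathcal O$ or on the insertions.

\subsection{The ``bad'' region}

We show that all other fields contribute less than any power of $a$. By (\ref{stab}) the integrand of (\ref{num}) is at most $N^C\prod_x\rho(\zeta(x))$ in modulus, where
\[
\rho(\zeta)=\exp\big(-\mathcal V(\zeta)+Ca^2\zeta^2\log N\big).
\]
For large $N$, (\ref{SG}) gives $\rho\le e^{-c\zeta^2}$ everywhere, and
\be
\rho(\zeta)e^{\zeta^2/2}=1+O(a^2\zeta^4+a^2\zeta^2\log N)\qquad\text{for }|\zeta|\le\log N .
\label{rho}
\ee
Hence $\int\rho\,d\zeta/\sqrt{2\pi}\le1+Ca^2\log N$, and the $N^2$-th power of this bound is at most $N^C$. There are three cases.

First, suppose $|\zeta(x)|>\log N$ at some site $x$, the flux being arbitrary. Choose $x_0\ne x$ and bound the factor at $x_0$ by 1. The other integrals factorize. After summing over $x$ we get at most $N^Ce^{-c\log^2N}$.

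Second, suppose $\max|\zeta|\le\log N$ and the flux is not zero. Then $W=0$ by section 3.2.

Third, suppose $\max|\zeta|\le\log N$ and the flux is zero, but the field is not good. By the Cauchy--Schwarz inequality the contribution is at most
\[
N^C\,\nu(\text{not good})^{1/2}\Big(\int d\nu\prod_x\rho(\zeta)^2e^{\zeta^2}1_{|\zeta|\le\log N}\Big)^{1/2}.
\]
The last integral is at most $N^C$, by (\ref{rho}) and the density bound for $\nu$. Now apply (\ref{rare}).

Thus (\ref{Ngood}) holds for the whole of $\mathcal N$.

\subsection{The partition function}

It remains to check that the limiting denominator is not zero. Let $\vartheta(z)=\sum_ne^{-\pi n^2+inz}$. Both $\sigma$ and $\vartheta$ are even entire functions of order two, with the same simple zeros. Also $\sigma=1+O(z^3)$, and Jacobi's transformation formula gives $\vartheta''(0)/\vartheta(0)=-1/4\pi$. Hence $\sigma(z)=e^{z^2/8\pi}\vartheta(z)/\vartheta(0)$. The phases $e^{\mp iq_i^2h_1h_2/4\pi}$ cancel by (\ref{anom}), leaving
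\be
\cG_0(h)=e^{-Qh_2^2/2\pi}\prod_{\chi_i=1}\frac{\vartheta(q_i\check h)}{\vartheta(0)}
\prod_{\chi_i=-1}\frac{\overline{\vartheta(q_i\check h)}}{\vartheta(0)} .
\ee
As a Fourier series in $h_1$, each factor has non-negative coefficients and a positive constant term. So $\E_M\cG_0$ is positive, and it does not depend on $N$. Dividing (\ref{Ngood}) by the same formula with $\mathcal O=1$ and no insertions proves (\ref{main}).

\section{Comparison with the continuum and with other constructions}
\label{compare}

The limit of the explicit term in (\ref{main}) is easily taken. Realize the Gaussian fields for all $N$ with the same normal variable for each $k$, and let $\phi$ be the continuum field with covariance $e^2/k^2(k^2+M^2)$. Since $\sum|k|^{-3}$ converges, $\phi_\Lambda$ tends to $\phi$ in mean in the Sobolev space $W^{1/2,p}$ for every finite $p$, and hence in the supremum norm. By Gaussian concentration the exponential moments of that norm are uniformly bounded, so (\ref{Gbound}) allows passage to the limit. The observable $\mathcal O$ may be, for example, a bounded continuous function of $h$ and of finitely many Fourier modes of $F/a^2$, or a product of rectangular Wilson loops. All these lattice correlation functions, with or without fermion insertions, therefore converge to those of the continuum solution.

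In particular the field strength becomes Gaussian, with propagator
\be
\frac{e^2k^2}{k^2+Qe^2/\pi}.
\ee
This form holds for every size of the torus, and if the volume is now sent to infinity it describes a boson of mass $e\sqrt{Q/\pi}$. The values $e/\sqrt\pi$ for the Schwinger model and $5e/\sqrt\pi$ for the 3-4-5 model, which Aoki and Levien found by summing bubbles, are thus consequences of the full lattice integral. The fermion correlators show also that no Thirring coupling survives.

The uniformity in $\mathcal O$ means that the gauge field measures in (\ref{main}) are close in total variation. It follows that the modulus of the average phase of the weight tends to $\int\cG_0/\int|\cG_0|$. This number is positive and depends only on the charges, and not on the coupling or the physical volume.

Continuum limits with a quantized vector field have been controlled before in other settings. Weingarten and Challifour \cite{WC} studied vector-like lattice QED in two dimensions. Fabbri, Mastropietro and Renzi \cite{FMR} treat a vector-like theory with a massive photon. Bianchessi, Mastropietro and Porta \cite{BMP} prove anomaly cancellation with a massive quantized vector field and a classical chiral gauge field. Gattringer \cite{Ga} couples a lattice gauge field to the continuum chiral determinant, an approach developed in general by Hsu \cite{Hs} and Witten \cite{Wi}. Bosonized lattice versions of the present models are also known, and some are exactly solvable \cite{bos}. In the theorem above the fermions are overlap Weyl fermions on the same lattice as the gauge field, and that field is compact, massless and chirally coupled.

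\section{Discussion}

We have shown that in two dimensions the KNN scheme gives the intended abelian chiral gauge theory after the gauge field has been integrated out, at any coupling and with no tuning. Neither the plaquette action nor the choice of local measure affects the limit. The contributions of cutoff-scale photons do not all vanish, but those that remain become constants and cancel from expectation values.

The result has definite limits. The continuum limit is taken before the infinite volume limit, since our constants depend on the size of the torus in units of $1/e$. We have used one standard overlap kernel and antiperiodic boundary conditions, and have not tried to optimize the exponent $1/8$. We have not treated composite operators at coincident points. Nor have we treated amplitudes that violate fermion number, for which sections \ref{phase}--\ref{higher} would have to be repeated around a field of uniform flux. In four dimensions the gauge field integral is not close to a Gaussian at long distances, and the corresponding problem remains open.

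\section*{Appendix}

For completeness we show that measures of type (b) exist for all charges obeying (\ref{anom}). The construction is L\"uscher's \cite{Lu1}, which was given in four dimensions and becomes short in two.

We work on the convex set of real $\theta$ whose curl obeys $|F|<\epsilon$. It covers the admissible fields of zero flux. For small $\epsilon$, (\ref{gap}) gives a gap for every charge. The kernel of $P$ and its derivatives in the link angles then decay exponentially in the separations involved \cite{HJL}. Consequently they differ by $O(e^{-cN})$ from the infinite lattice kernels of the periodically extended field.

Call a function negligible if it and each of its derivatives is $O(e^{-cN})$. Call it local at $x$ if, up to a negligible term, it is a function of the plaquette angles of the infinite lattice whose derivatives decay exponentially with distance from $x$. One plaquette angle can be varied by changing links along a half-line that leads away from $x$. So the anomaly and the curvature,
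\[
\cA_x=\sum_i\chi_iq_i\big(\tr P_i(x,x)-1\big),\qquad
\Omega_{l'l}=i\sum_i\chi_i\tr P_i[\partial_{l'}P_i,\partial_lP_i],
\]
are local, where $P_i=P(q_i\theta)$. Write $d\omega$ for the differences of a site function along the links. The variation $\delta\theta=d\omega$ gives $\delta P_i=-iq_i[\omega,P_i]$, and hence
\be
\sum_{l'}(d\omega)_{l'}\Omega_{l'l}=-\omega\cdot\partial_l\cA .
\label{moment}
\ee
A state is covariant under these variations exactly when its current obeys $d\omega\cdot j=\omega\cdot\cA$.

We first write the anomaly as a divergence. On the infinite lattice $\sum_x\partial_l\cA_x=0$, since $\tr\delta P=0$. A link borders two plaquettes with opposite orientations, so $\sum_x\partial\cA_x/\partial F(y)$ is independent of $y$. Its derivative in any other plaquette angle then vanishes, as we see by taking $y$ far away. So it equals its value at $F=0$, which is proportional to $\sum\chi_iq_i^2=0$. Integrating from $F=0$ gives
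\[
\cA_x=\sum_yb_{xy}F(y),\qquad\sum_xb_{xy}=0,
\]
with $b_{xy}$ local and exponentially decaying. Let $\mathsf k$ be the sum over $x$ and $y$ of the currents $b_{xy}F(y)$ flowing from $y$ to $x$, first horizontally and then vertically. It is local, and $d\omega\cdot\mathsf k=\omega\cdot\cA$. On the torus this identity holds up to a negligible term, whose sum over sites is zero because each $P_i$ has rank $N^2$. Solving a Poisson equation removes that term by a negligible change of $\mathsf k$.

Now take the state obtained by adiabatic transport along $t\theta$, and multiply it by $\exp(-i\int_0^1\theta\cdot\mathsf k(t\theta)\,dt)$. Its current is
\[
j_l=\int_0^1dt\,\Big[\mathsf k_l(t\theta)+t\sum_{l'}\theta_{l'}\,\big(\Omega_{l'l}+\partial_l\mathsf k_{l'}\big)(t\theta)\Big].
\]
By (\ref{moment}) the coefficient of $\theta_{l'}$ is divergence free in $l'$, so $j$ is invariant under $\theta\to\theta+d\omega$. Also by (\ref{moment}),
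\[
d\omega\cdot j=\int_0^1\partial_t\big[t\,\omega\cdot\cA(t\theta)\big]dt=\omega\cdot\cA .
\]
For bounded $h$, $\theta$ is polynomially bounded in $N$ in Landau gauge, so $j$ differs negligibly from the same expression on the infinite lattice. That expression may be evaluated in the axial gauge centred at $l$, where it is visibly local. The current is translation covariant and vanishes at $\theta=0$.

There remain the large gauge transformations $h\to h+2\pi n$, $n\in\mathbb Z^2$. Let $e^{ir_n(\theta)}$ be the ratio of the state at the shifted field to the gauge transform of the state at $\theta$. Up to sign, the gradient of $r_n$ is the difference of the currents at the two fields. They have the same $F$, so this is negligible for bounded $h$ and $n$.

On constant fields $\cA$ and $\mathsf k$ vanish, and $H(-p)=\gamma_3H(p)\gamma_3$ gives $W_0(h)=W_0(-h)$. The weight is non-zero at $h=(\pi,0)$ and $(0,\pi)$, so for a unit vector $n$ we may take $r_n=0$ at the constant field $h=-\pi n$. It follows that the $r_n$ themselves can be taken negligible for bounded $h$ and $n$, and that they then obey
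\[
r_{n+n'}(\theta)=r_n(\theta+2\pi an')+r_{n'}(\theta).
\]
Choose a smooth even function $\varphi$ of compact support with $\sum_n\varphi(h+2\pi n)=1$, and multiply the state by $\exp(i\sum_n\varphi(h+2\pi n)r_n(\theta))$. By the last identity the result is covariant under all gauge transformations, and so it depends only on $U$. The added phase is negligible for bounded $h$, translation invariant, and even on constant fields. Hence the current still obeys (\ref{local}) and still vanishes at $U=1$.

\begin{thebibliography}{99}
\bibitem{Ka} D. B. Kaplan, Phys. Lett. B288 (1992) 342.
\bibitem{NN} R. Narayanan and H. Neuberger, Phys. Lett. B302 (1993) 62; Nucl. Phys. B412 (1994) 574; Nucl. Phys. B443 (1995) 305.
\bibitem{AL} S. Aoki and R. B. Levien, {\em Kaplan-Narayanan-Neuberger lattice fermions pass a perturbative test}, hep-th/9411137.
\bibitem{Ne} H. Neuberger, Phys. Lett. B417 (1998) 141.
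\bibitem{Lu1} M. L\"uscher, Nucl. Phys. B549 (1999) 295.
\bibitem{Lu2} M. L\"uscher, Nucl. Phys. B568 (2000) 162; JHEP 06 (2000) 028.
\bibitem{Cr} N. Craig, {\em A gauge-invariant measure for lattice chiral fermions}, arXiv:2610.09093.
\bibitem{Yu} X.-B. Yuan, {\em Anomaly cancellation and the existence of gauge-invariant Weyl measures on the lattice}, arXiv:2612.01398.
\bibitem{RS} S. Randjbar-Daemi and J. Strathdee, Phys. Lett. B348 (1995) 543; Nucl. Phys. B443 (1995) 386.
\bibitem{FR} C. D. Fosco and S. Randjbar-Daemi, Phys. Lett. B354 (1995) 383.
\bibitem{Hs} S. D. H. Hsu, {\em The Standard Model on a finite bosonic lattice with continuum Weyl fermions}, arXiv:2610.29019.
\bibitem{Li} Z. Liu, {\em Matching lattice and continuum chiral determinants at finite volume}, arXiv:2611.16544.
\bibitem{BFS} D. Brydges, J. Fr\"ohlich and E. Seiler, Ann. Phys. 121 (1979) 227.
\bibitem{WC} D. H. Weingarten and J. L. Challifour, Ann. Phys. 123 (1979) 61; D. H. Weingarten, Ann. Phys. 126 (1980) 154.
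\bibitem{Se} E. Seiler, {\em Gauge Theories as a Problem of Constructive Quantum Field Theory and Statistical Mechanics}, Lecture Notes in Physics 159 (Springer, 1982).
\bibitem{Nel} E. Nelson, in {\em Mathematical Theory of Elementary Particles}, eds. R. Goodman and I. Segal (MIT Press, 1966).
\bibitem{HJL} P. Hern\'andez, K. Jansen and M. L\"uscher, Nucl. Phys. B552 (1999) 363; H. Neuberger, Phys. Rev. D61 (2000) 085015.
\bibitem{SW} I. Sachs and A. Wipf, Helv. Phys. Acta 65 (1992) 652; R. Narayanan and H. Neuberger, Nucl. Phys. B477 (1996) 521.
\bibitem{FNS} T. Fujiwara, K. Nagao and H. Suzuki, {\em Axial anomaly with the overlap-Dirac operator in arbitrary dimensions}, JHEP 09 (2002) 025.
\bibitem{KS} L. H. Karsten and J. Smit, Nucl. Phys. B183 (1981) 103.
\bibitem{Si} B. Simon, {\em Trace Ideals and Their Applications}, second edition (American Mathematical Society, 2005), chapter 9.
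\bibitem{FMR} S. Fabbri, V. Mastropietro and B. Renzi, {\em Non-perturbative renormalization for lattice massive QED$_2$: the ultraviolet problem}, arXiv:2602.03705.
\bibitem{BMP} M. Bianchessi, V. Mastropietro and M. Porta, {\em Nonperturbative chiral anomaly cancellation and irrelevant operators}, arXiv:2609.19917.
\bibitem{Ga} C. Gattringer, {\em Lattice regularization of the chiral Schwinger model}, hep-lat/9604002.
\bibitem{Wi} E. Witten, {\em A note on lattice definition of gauge theories with chiral fermions}, arXiv:2611.05051.
\bibitem{bos} E. Berkowitz, A. Cherman and T. Jacobson, Phys. Rev. D110 (2024) 014510; R. Thorngren, J. Preskill and L. Fidkowski, arXiv:2601.04304; S. Seifnashri, arXiv:2601.14359.
\end{thebibliography}
\end{document}
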